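\documentclass[12pt]{article}

\usepackage{amssymb,amsfonts,amsmath,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{defin}{Definition}
\newtheorem{rem}{Remark}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\OrSh}{OrientSh}
\DeclareMathOperator{\StSh}{StSh}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newcommand{\ep}{\varepsilon}
\newcommand{\al}{\alpha}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}

\title{Sharp H\"older Exponents in Shadowing for Flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Palmer, Pilyugin and Tikhomirov proved that a vector field on a closed
manifold is structurally stable exactly when its $d$-pseudotrajectories
are shadowed with error $O(d)$, after a change of time whose distortion
is also $O(d)$. We remove the restriction on the change of time and find
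how far the error can be enlarged. With arbitrary changes of time,
structural stability follows from error $O(d)$ for $C^1$ fields and from
error $O(d^{2/3})$ for $C^2$ fields. If the distortion of time obeys the
same bound as the error, then $o(d^{1/2})$ suffices for $C^2$ fields.
All three exponents are optimal, the last two even for $C^\infty$ fields.
\end{abstract}

\noindent{\bf Keywords:} vector fields; oriented shadowing; H\"older
shadowing; structural stability\\
{\bf AMS subject classifications:} 37C50, 37D20

\section{Introduction}

Shadowing is a topological property, and by itself it does not force a
dynamical system to be hyperbolic. It does so once the distance from a
pseudotrajectory to a true trajectory is required to be small enough in
terms of the size $d$ of the errors (see \cite{PilBook} for background).
For diffeomorphisms, Pilyugin and Tikhomirov \cite{PT} showed that a bound
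$O(d)$ characterizes structural stability. Tikhomirov \cite{TikhHol} then
showed that $O(d^\theta)$ with $\theta>1/2$ is enough in the class $C^2$,
and gave a smooth counterexample for $\theta=1/3$.

For flows, one must also say which changes of time are allowed. In
\emph{standard} shadowing they have small distortion, and in
\emph{oriented} shadowing they are arbitrary. Structurally stable fields
have the standard property with error and distortion $O(d)$ \cite{PilFlow}.
The converse is the main theorem of Palmer, Pilyugin and Tikhomirov
\cite{PPT}, whose proof uses both bounds.

The two kinds of shadowing agree in the absence of rest points
\cite{Komuro} but not in general \cite{TikhEx}. Jain, Oprocha and Rego
\cite{JOR} recently separated them for smooth flows on surfaces. Rest
points cause other anomalies as well. A shadowable chain recurrent set can
have a hyperbolic rest point attached to it \cite{Murakami}. A field with a
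nontransverse connection between two saddle-foci can have the oriented
shadowing property robustly \cite{PTOr}, although in dimension at most
three robust oriented shadowing implies structural stability \cite{TikhInt}.

We show that the bound on the change of time in the theorem of \cite{PPT}
is unnecessary, and we determine the best exponents for smooth fields. For
standard shadowing the critical exponent is $1/2$. For oriented shadowing
it is $2/3$, and the difference is caused entirely by connections between
rest points in dimension at least four.

The overall plan of the proof is that of \cite{PPT}. Lemma~\ref{lemLin}
develops an argument of \cite{TikhHol}, and our main example uses the
spiralling mechanism of \cite{PTOr}. The main new work is the treatment of
rest points and their connections without control of time. We do not
consider periodic shadowing.

\section{Preliminaries}

Throughout, $M$ is a closed Riemannian manifold of dimension $n$, $X$ is a
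$C^1$ vector field on $M$ with flow $\phi$, and $f=\phi(1,\cdot)$.

\begin{defin}
A map $y:\RR\to M$, possibly discontinuous, is a
\emph{$d$-pseudotrajectory} if $\dist(y(t+h),\phi(h,y(t)))\le d$ for all
$t\in\RR$ and $h\in[0,1]$.
\end{defin}

\begin{defin}
We call $(d,\ep)$ an \emph{oriented pair} if for every
$d$-pseudotrajectory $y$ there are a trajectory $x$ and an increasing
homeomorphism $\al$ of $\RR$ with
$$
\dist(y(t),x(\al(t)))\le\ep,\qquad t\in\RR.
$$
We call it a \emph{standard pair} if $\al$ can always be chosen so that,
in addition,
$$
|\al(t)-\al(t')-(t-t')|\le\ep|t-t'|,\qquad t,t'\in\RR.
$$
\end{defin}

\begin{defin}
We write $X\in\OrSh(\theta)$, respectively $X\in\StSh(\theta)$, if there is
$\mathcal L>0$ such that $(d,\mathcal Ld^\theta)$ is an oriented, respectively
standard, pair for all small $d>0$.
\end{defin}

Thus the Lipschitz shadowing property of \cite{PPT} is $\StSh(1)$.

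A \emph{modulus} is a continuous, increasing, concave function $\omega$ on
$[0,\infty)$ with $\omega(0)=0$. We write $X\in C^{1,\omega}$ if, in charts,
$DX$ has modulus of continuity $C\omega$. Every $C^1$ field is of this class
for some $\omega$. For $\omega(r)=r^\nu$ we write $C^{1,\nu}$, and $C^{1,0}$
means $C^1$. Our results are as follows.

\begin{thm}\label{thmOr}
Let $X\in C^{1,\nu}$, where $0\le\nu\le1$. Then $X$ is structurally stable
if and only if
$$
X\in\OrSh\Big(\frac{1+\nu}{1+2\nu}\Big).
$$
In particular, structural stability is equivalent to $\OrSh(1)$ for $C^1$
fields and to $\OrSh(2/3)$ for $C^2$ fields.
\end{thm}

\begin{thm}\label{thmSt}
Let $X\in C^{1,\omega}$ have a sequence of oriented pairs $(d_j,\ep_j)$ with
\begin{equation}\label{main}
\ep_j\to0,\qquad \ep_j\,\omega(\ep_j)/d_j\to0 .
\end{equation}
Then the rest points of $X$ are hyperbolic, and $X$ is structurally stable
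in each of the following cases:
\begin{itemize}
\item[{\rm(a)}] the stable and unstable manifolds of the rest points meet
transversally (for example, there are no rest points);
\item[{\rm(b)}] the pairs are standard;
\item[{\rm(c)}] $n\le3$.
\end{itemize}
\end{thm}

For $C^2$ fields, \eqref{main} reads $\ep_j=o(\sqrt{d_j})$. It is required
only along one sequence of scales.

\begin{thm}\label{thmEx}
There are vector fields that are not structurally stable and have the
following properties.
\begin{itemize}
\item[{\rm(a)}] For any $n\ge4$ and $\theta<2/3$: a $C^\infty$ field on
$S^2\times S^{n-2}$ belonging to $\OrSh(\theta)$.
\item[{\rm(b)}] For any $n\ge5$: a $C^\infty$ field on $S^2\times S^{n-2}$
belonging to $\StSh(1/2)$.
\item[{\rm(c)}] For any modulus $\omega$: a $C^{1,\omega}$ field on the
circle for which $(c\,\ep\,\omega(\ep),\ep)$ is a standard pair for some
$c>0$ and all small $\ep$.
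\end{itemize}
\end{thm}

So condition \eqref{main} is optimal for every modulus, and the exponent in
Theorem~\ref{thmOr} is optimal for $\nu=0$ and $\nu=1$. For $0<\nu<1$ we do
not determine the critical exponent of oriented shadowing. Our results place
it between $\max\{2/3,1/(1+\nu)\}$ and $(1+\nu)/(1+2\nu)$.

Theorems~\ref{thmOr} and~\ref{thmSt} are proved together in
Sec.~\ref{secMain}, and Theorem~\ref{thmEx} in Sec.~\ref{secEx}.

\section{Shadowing and structural stability}\label{secMain}

The ``only if'' part of Theorem~\ref{thmOr} follows from \cite{PilFlow}.
For the remaining assertions we verify Axiom A$'$ and the strong
transversality condition, which together imply structural stability
\cite{Rob1,Rob2}.

The shadowing hypothesis of Theorem~\ref{thmOr} implies \eqref{main}. For
$\nu=0$ take any modulus of $DX$, and for $\nu>0$ use $(1+\nu)^2>1+2\nu$.
We therefore assume \eqref{main} throughout this section. After decreasing
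$d_j$, we may assume that $d_j\le\ep_j$. All our hypotheses pass to $-X$,
with $d$ divided by a constant.

The letters $c,C$ denote positive constants that depend only on $X$ and on
objects already fixed. We use without comment that
$\omega(Kr)\le K\omega(r)$ for $K\ge1$, that $\omega(r)\ge cr$ for small $r$,
and that $\phi(t,\cdot)\in C^{1,\omega}$ uniformly for bounded $t$.

The local stable manifold $W$ of a hyperbolic rest point $\sigma$ is of
class $C^{1,\omega}$. Indeed, for $z,z'\in W$ the differences
$w_k=f^k(z')-f^k(z)$, $k\ge0$, are $O(|w_0|)$ and solve the variational
equation up to an error $O(|w_0|\omega(|w_0|))$. The exponential dichotomy
then gives $\dist(w_0,T_zW)\le C|w_0|\omega(|w_0|)$. We fix a small
positively invariant neighborhood $W_0$ of $\sigma$ in $W$, so that any
positive semitrajectory staying close enough to $W_0$ lies in $W$.

We begin with a flow box estimate, which controls time wherever the speed is
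large compared with $\ep$.

\begin{lem}\label{lemTime}
Let $\al$ be continuous on $[0,\tau]$, where $\tau\le2$ and $\al(0)=0$. If
$X(y)\ne0$ and
$$
\dist(\phi(t,y),\phi(\al(t),x))\le\ep\le c|X(y)|,\qquad 0\le t\le\tau,
$$
then $|\al(t)-t|\le C\ep/|X(y)|$ on $[0,\tau]$.
\end{lem}

\begin{proof}
In a chart, $|X(\phi(u,z))-X(z)|\le C|u||X(z)|$ for small $|u|$. Hence there
is $u_0>0$ such that $\dist(\phi(u,z),z)\ge |u||X(z)|/C$ for all $z$ and
$|u|\le u_0$. The point $z=\phi(t,x)$ is within $C\ep$ of $\phi(t,y)$. So
$|X(z)|\ge|X(y)|/C$ and $\dist(\phi(\al(t)-t,z),z)\le C\ep$. This gives the
estimate as long as $|\al(t)-t|\le u_0$. If $c$ is small, the estimate and
continuity prevent the value $u_0$ from being reached.
\end{proof}

The next lemma replaces Lemma 2 of \cite{PPT}. As in \cite{TikhHol}, we test
the shadowing property on the worst inhomogeneity of a linear equation. The
additional idea is to choose the time interval so that the linear problem
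lives exactly at the scale $\ep$.

\begin{lem}\label{lemLin}
There are $c_0,L>0$ with the following property. Let $p_k=\phi(k,p)$ for
$a\le k\le b$, and let $A_k=Df(p_k)$. Suppose that either $(d,\ep)$ is an
oriented pair and $\kappa_k=|X(p_k)|>0$, or $(d,\ep)$ is a standard pair and
$\kappa_k=1$. Put $m=\min\kappa_k$ and assume that
\begin{equation}\label{small}
d\le\ep\le c_0,\qquad R:=\ep\,\omega(\ep)+\ep^2/m\le c_0d .
\end{equation}
Let $E=T_{p_b}M$. If $p_b\in W_0$, we also allow $E=T_{p_b}W$. Then all
covectors $\xi_k\in T^*_{p_k}M$ satisfy
\begin{equation}\label{dual}
\sum_{k=a+1}^b|\xi_k|\le \frac{L\ep}{d}\Big(|\xi_a|+\big\|\xi_b|_E\big\|
+\sum_{k=a}^{b-1}|\xi_k-\xi_{k+1}A_k|
+\sum_{k=a+1}^b\frac{|\xi_kX(p_k)|}{\kappa_k}\Big).
\end{equation}
\end{lem}

\begin{proof}
For $a\le i\le b$ consider the problem
\begin{equation}\label{lin}
v_{k+1}=A_kv_k+X(p_{k+1})s_k+g_{k+1}\quad(i\le k<b),\qquad v_b\in E .
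\end{equation}
For $z=(v,s)$ put $\|z\|=\max_k\max(|v_k|,\kappa_{k+1}|s_k|)$. Let $Q_i$ be
the least number such that \eqref{lin} has a solution with $\|z\|\le Q_i$
whenever all $|g_k|\le1$. Then $Q_b=0$. Solving one more step backwards
gives $Q_{i-1}\le C_1(Q_i+1)$.

It is enough to show that $Q_a\le L\ep/d$. Indeed, \eqref{lin} with $i=a$
gives
$$
\sum_{k=a+1}^b\xi_kg_k=\xi_bv_b-\xi_av_a
+\sum_{k=a}^{b-1}\big((\xi_k-\xi_{k+1}A_k)v_k-s_k\xi_{k+1}X(p_{k+1})\big),
$$
and we may choose unit vectors $g_k$ with $\xi_kg_k=|\xi_k|$.

Put $\delta=d/C_0$. We shall fix $C_0\ge1$, then $K\ge1$, and finally $c_0$.
Suppose that $\delta Q_a\ge K\ep$, and take the largest $i$ with
$\delta Q_i\ge K\ep$. Then
$$
K\ep\le\delta Q_i\le2C_1K\ep .
$$
Choose $g$ with $|g_k|\le\delta$ for which the solution $z=(v,s)$ of least
norm has $\|z\|=\delta Q_i$. For $|s|\le1/2$ and small $v$ we have
\begin{multline*}
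\exp^{-1}_{p_{k+1}}\phi(1+s,\exp_{p_k}v)=A_kv+X(p_{k+1})s\\
+O\big(|v|\omega(|v|)+|s||v|+s^2|X(p_k)|\big).
\end{multline*}
By \eqref{small}, $\ep/m\le c_0$. Hence this formula applies to every
sequence of norm $O(K\ep)$, and its remainder is at most $C_KR$, where $C_K$
depends on $K$. We take $c_0$ so small that all the terms $C_KR$ below are
at most $\delta/2$.

Let $y_k=\exp_{p_k}v_k$. If $E=T_{p_b}W$, move $y_b$ by at most $C_KR$ so
that it lies in $W$. Concatenate the arcs $\phi(t,y_k)$, $0\le t<1+s_k$, and
continue by true semitrajectories at both ends. The jumps are $O(\delta)$,
so this is a $d$-pseudotrajectory if $C_0$ is large.

A shadowing trajectory gives points $x_k=\exp_{p_k}v_k'$ with
$\dist(x_k,y_k)\le\ep$ and $x_{k+1}=\phi(1+s_k',x_k)$. Moreover,
$|s_k'-s_k|\le C\ep/\kappa_{k+1}$. This holds by definition for a standard
pair and by Lemma~\ref{lemTime} for an oriented one. If $E=T_{p_b}W$, then
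$x_b\in W$, and we move $v_b'$ into $E$ by a change of at most $C_KR$.

Thus $z'=(v',s')$ satisfies $\|z-z'\|\le C_2\ep$, with $C_2$ independent of
$K$. It solves \eqref{lin} with an inhomogeneity $g'$ such that
$|g_k'|\le C_KR\le\delta/2$. Add to $z-z'$ a solution of least norm for $g'$.
The result is a solution for $g$, and therefore
$$
\delta Q_i\le C_2\ep+\delta Q_i/2 .
$$
This is impossible if $K>2C_2$. Hence $Q_a\le C_0K\ep/d$.
\end{proof}

We shall apply the following lemma both to the zeros of $X$ and to
intersections of invariant manifolds. Its proof rests on the Landau
interpolation inequality.

\begin{lem}\label{lemZero}
Let $F$ be a $C^{1,\omega}$ map between Euclidean spaces, defined near $0$,
with $F(0)=0$. Suppose that for all large $j$ and all $z$ in a fixed
neighborhood of $0$, the inequality $|F(z)|\le cd_j$ implies that $0$ is in
the convex hull of $\{F(z'):|z'-z|\le C\ep_j\}$. Then, near $0$, the set
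$N=F^{-1}(0)$ is a $C^{1,\omega}$ submanifold with $T_zN=\ker DF(z)$, and
$\dist(z,N)=O(|F(z)|)$.
\end{lem}

\begin{proof}
Choose linear coordinates $z=(u,w)$ and $F=(F_1,F_2)$ in which
$DF(0)(u,w)=(u,0)$. Absorb the constant $c$ into $d_j$. Let $u=U(w)$ solve
$F_1=0$, and put $g(w)=F_2(U(w),w)$. Then $g\in C^{1,\omega}$, $g(0)=0$ and
$Dg(0)=0$. All the assertions follow if $g$ vanishes near $0$.

Suppose it does not. For large $j$ let $w_j$ be a point nearest to $0$ with
$|g(w_j)|=d_j$. Then $w_j\to0$. Since $d_j\le C|w_j|\omega(|w_j|)$, condition
\eqref{main} gives $|w_j|/\ep_j\to\infty$.

Let $\ell$ be the unit covector with $\ell g(w_j)=d_j$, and put $h=\ell g$. On
the ball $|w|\le|w_j|$ we have $|h|\le d_j=h(w_j)$. So
$\nabla h(w_j)=\lambda_jw_j/|w_j|$ with $\lambda_j\ge0$. Moving a distance
$K\ep_j$ from $w_j$ towards $0$, we get
$$
-d_j\le d_j-\lambda_jK\ep_j+CK^2\ep_j\omega(\ep_j).
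$$
As $K\ge1$ is arbitrary, $\lambda_j\ep_j=o(d_j)$.

Let $z_j=(U(w_j),w_j)$ and
$$
H=\ell F_2-\ell\,\partial_uF_2(z_j)\,(\partial_uF_1(z_j))^{-1}F_1 .
$$
This is a linear functional of $F$, with norm bounded in $j$. We have
$\partial_uH(z_j)=0$ and $H(U(w),w)=h(w)$. Hence $H(z_j)=d_j$ and
$|DH(z_j)|=\lambda_j$. It follows that $H\ge d_j-o(d_j)>0$ on the ball of
radius $C\ep_j$ about $z_j$, contrary to the hypothesis.
\end{proof}

\subsection{Hyperbolicity of the rest points}

Suppose that some rest point is not hyperbolic. We work in a chart, write
$A(z)=DX(z)$, and drop the index $j$ from $d_j,\ep_j$. We first choose a rest
point $\sigma$, an eigenvalue $i\beta$ and a manifold $N$ of rest points.

If some rest point $\sigma$ has an eigenvalue $i\beta$ with $\beta>0$, we
fix both and put $N=\{\sigma\}$.

Otherwise put $\beta=0$ and take a rest point where $DX$ is not invertible.
If $|X(z)|\le cd$, the constant map $y\equiv z$ is a $d$-pseudotrajectory. So
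a whole trajectory stays within $C\ep$ of $z$, and the time average of $X$
along it is zero. Thus Lemma~\ref{lemZero} applies to $F=X$. The nearby rest
points form a manifold $N$ of positive dimension with $T_zN=\ker A(z)$. The
algebraic multiplicity of the eigenvalue $0$ is upper semicontinuous, so we
may shrink $N$ to an open subset on which it is constant.

In both cases, for $z\in N$ let $\Pi(z)$ be the spectral projection of $A(z)$
for the eigenvalue $i\beta$, and let $J(z)=A(z)-i\beta$. Both have modulus of
continuity $C\omega$, locally on $N$. Let $q\ge0$ be the least integer such
that
\begin{equation}\label{nil}
AJ^q\Pi=0\quad\text{on }N .
\end{equation}

\emph{Case 1}: $q=0$. Then $\beta=0$. Fix $\sigma\in N$. The space splits
into $\ker A(\sigma)$ and the stable and unstable subspaces of $A(\sigma)$.
Since $\dist(x,N)=O(|X(x)|)$, the component of $X(x)$ in $\ker A(\sigma)$ is
$o(|X(x)|)$ as $x\to\sigma$. Along a trajectory, $w=X(x(t))$ satisfies
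$\dot w=A(x(t))w$. In adapted norms we therefore have, near $\sigma$,
$$
\frac{d}{dt}\big(|w^u|-|w^s|\big)\ge c|w|\quad\text{almost everywhere}.
$$
So an arc of a trajectory that stays near $\sigma$ and within $C\ep$ of $N$
has length $O(\ep)$. But any fixed path in $N$, traversed slowly enough, is
a $d$-pseudotrajectory. This is a contradiction.

\medskip
\emph{Case 2}: $q\ge1$. Choose $\sigma\in N$ and a vector $\zeta$, real if
$\beta=0$, such that
$$
V=A(\sigma)J(\sigma)^{q-1}\Pi(\sigma)\zeta\ne0 .
$$
Then $A(\sigma)V=i\beta V$. We construct a pseudotrajectory whose speed
oscillates more often than that of a true trajectory can.

Fix a large $K$. The constants in $O(\cdot)$ will not depend on $K$, while
$O_K(\cdot)$ and $o(\cdot)$ refer to fixed $K$ and $j\to\infty$. Put
$$
T=(K^2\ep/d)^{1/q}\ge K^{2/q},\qquad
g(t)=K\ep\,(2+\cos(t/T)),\quad 0\le t\le2\pi qT .
$$
Then $|g^{(q)}|\le d/K$. Let $z(t)\in N$ be a solution of
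$$
\dot z=g(t)J(z)^q\Pi(z)\zeta,\qquad z(0)=\sigma .
$$
By \eqref{nil}, the right-hand side is zero if $\beta>0$ and is tangent to
$N$ if $\beta=0$. The total displacement is $O(K\ep T)=O_K(\ep^2/d)=o(1)$, so
a solution exists on the whole interval. Define
$$
u(t,z)=\sum_{l=0}^{q-1}g^{(q-1-l)}(t)J(z)^l\Pi(z)\zeta,\qquad
y(t)=z(t)+\re\big(e^{i\beta t}u(t,z(t))\big),
$$
and continue $y$ by true semitrajectories. We have
$$
\partial_tu=Ju+g^{(q)}\Pi\zeta-gJ^q\Pi\zeta .
$$
On a unit time interval starting at $t_0$, freeze $J$ and $\Pi$ at $z(t_0)$
in the formulas for $\dot z$ and $y$. This changes $y$ by
$O_K(\ep\omega(\ep))$. The resulting curve solves
$\dot y=A(z(t_0))(y-z(t_0))+O(d/K)$, the last term in $\partial_tu$ being
cancelled by $\dot z$. Hence $y$ is a $d$-pseudotrajectory when $K$ and then
$j$ are large.

Let $x$ shadow $y$, with $\al(0)=0$. Since $X(y)=A(z)(y-z)+o(\ep)$, both
$X(y(t))$ and $X(x(\al(t)))$ are of the form
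\begin{equation}\label{speed}
g(t)\re(e^{i\beta t}V)+O(\ep+K\ep/T)
\end{equation}
for $0\le t\le2\pi qT$. In particular, $|X(y(t))|\ge cK\ep$. By
Lemma~\ref{lemTime}, $\al$ maps unit intervals to intervals of length between
$1/2$ and $3/2$. For the $O(T)$ integers $k\in[0,\al(2\pi qT)]$ put
$t_k=\al^{-1}(k)$ and $z_k=z(t_k)$. Then $t_{k+1}-t_k\le2$.

Choose a complex covector $\ell$ with
$\ell\,\Pi(\sigma)\re(e^{i\beta t}V)=e^{i\beta t}$, and put
$$
\varphi_l(k)=\ell J(z_k)^l\Pi(z_k)X(x(k)).
$$
Up to errors $O_K(\ep\omega(\ep))$, we have
$$
X(x(k))=A(z_k)(x(k)-z_k),\qquad X(x(k+1))=e^{A(z_k)}X(x(k)).
$$
By \eqref{nil}, the first relation gives $\varphi_l=O_K(\ep\omega(\ep))$ for
$l\ge q$. The second then gives
$$
\varphi_l(k+1)=e^{i\beta}\sum_{l'=l}^{q-1}\frac{\varphi_{l'}(k)}{(l'-l)!}
+O_K(\ep\omega(\ep)),\qquad 0\le l<q .
$$
Consequently there is a polynomial $P$ of degree less than $q$ such that
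$$
\varphi_0(k)=e^{i\beta k}P(k)+O_K(\ep\omega(\ep)T^q)=e^{i\beta k}P(k)+o(\ep),
$$
where we used \eqref{main}. By \eqref{speed},
$|P(k)|=g(t_k)+O(\ep+K\ep/T)$. For large $K$, the real polynomial
$|P|^2-(2K\ep)^2$ therefore changes sign at least $2q$ times. Its degree is at
most $2q-2$, which is a contradiction.

Thus all rest points are hyperbolic, and there are finitely many of them.

\subsection{Connections between rest points}\label{secConn}

We now show that condition (a) of Theorem~\ref{thmSt} follows from (b), from
(c), and from the shadowing hypothesis of Theorem~\ref{thmOr}.

Suppose that a nonconstant trajectory $\Gamma(t)$ tends to rest points
$\sigma_\pm$ as $t\to\pm\infty$, and that $W^u(\sigma_-)$ and $W^s(\sigma_+)$
are not transverse along it. We allow $\sigma_-=\sigma_+$. Put
$\Gamma_k=\Gamma(k)$. Let $E^u$ and $E^s$ be the tangent spaces of the two
manifolds at $\Gamma_0$.

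Near $\Gamma_k$ we use one fixed chart at $\sigma_\pm$ when $\pm k$ is large,
and arbitrary charts for the finitely many other $k$. Write
$$
A_k=Df(\Gamma_k),\quad X_k=X(\Gamma_k),\quad H_k=DX(\Gamma_k),\quad
H_\pm=DX(\sigma_\pm).
$$
A \emph{solution} is a sequence with $v_{k+1}=A_kv_k$. An \emph{adjoint
solution} is a sequence of covectors with $\xi_k=\xi_{k+1}A_k$. The number
$\xi v=\xi_kv_k$ does not depend on $k$.

Since $A_k\to e^{H_\pm}$, the roughness of exponential dichotomies
\cite{Coppel} gives the following standard facts. Nonzero solutions and
adjoint solutions have exact rates
$$
\chi_\pm(v)=\lim_{k\to\pm\infty}\frac{\log|v_k|}{|k|},\qquad
r_\pm(\xi)=-\lim_{k\to\pm\infty}\frac{\log|\xi_k|}{|k|},
$$
which are real parts of eigenvalues of $\pm H_\pm$. We have $r_\pm(\xi)>\gamma$
if and only if $\xi v=0$ for all $v$ with $\chi_\pm(v)\le\gamma$. The
inequality $\chi_-(v)<0$ means that $v_0\in E^u$. If $v_0\notin E^u$, the
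distance from $v_k$ to the tangent space of $W^u(\sigma_-)$ also grows at the
rate $\chi_-(v)$. The same holds for $\chi_+$ and $E^s$.

Let $Z\ne0$ be the space of adjoint solutions that annihilate $E^u+E^s$.
These are exactly the bounded adjoint solutions. They decay at both ends and
satisfy $\xi_kX_k=0$. Let $\mu_\pm$ be the least positive real part of an
eigenvalue of $\pm H_\pm$. Then $r_\pm(\xi)\ge\mu_\pm$ for $0\ne\xi\in Z$.

\medskip
\emph{Standard pairs, and Theorem~\ref{thmOr} with $\nu=0$.} Apply
Lemma~\ref{lemLin} to $p_k=\Gamma_k$ and $0\ne\xi\in Z$. The bracket in
\eqref{dual} is $|\xi_a|+|\xi_b|$, which tends to $0$ as $a\to-\infty$ and
$b\to\infty$. The factor $\ep/d$ can be kept bounded. For standard pairs we
use one fixed large $j$. For $\OrSh(1)$ we take $d$ as small as the interval
$[a,b]$ requires. Hence $\xi=0$, a contradiction.

\medskip
The other cases need the following lemma, which uses only \eqref{main}.

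\begin{lem}\label{lemWeak}
There are solutions $v^-$ and $v^+$ with
$$
v_0^-\in E^s,\quad\chi_-(v^-)=\mu_-,\qquad
v_0^+\in E^u,\quad\chi_+(v^+)=\mu_+ .
$$
\end{lem}

\begin{proof}
By symmetry it is enough to find $v^-$. Let $D^u$ and $D^s$ be small disks
about $\Gamma_0$ in the two invariant manifolds. Suppose that $z^u\in D^u$ and
$z^s\in D^s$ are near $\Gamma_0$ and $|z^u-z^s|\le cd_j$. The past of $z^u$ and
the future of $z^s$ form a $d_j$-pseudotrajectory. For a shadowing trajectory
we have $x(\al(0))\in D^u\cap D^s$. To see this, use Lemma~\ref{lemTime} on the
bounded time interval needed to reach the local invariant manifolds, and then
the defining property of $W_0$. So Lemma~\ref{lemZero} applies to
$F(z^u,z^s)=z^u-z^s$. Near $\Gamma_0$, the set $N=D^u\cap D^s$ is therefore a
manifold with $T_{\Gamma_0}N=E^u\cap E^s$.

Near $\sigma_-$, write the local unstable manifold as a graph $x^s=h(x^u)$ and
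put $S(x)=x^s-h(x^u)$. Since $\{S=0\}$ is invariant, along trajectories we have
$$
\dot S=(B+o(1))S\qquad(x\to\sigma_-),
$$
where $B$ is the stable part of $H_-$. Write $S=S^1+S^2$, where $S^1$
corresponds to the eigenvalues with real part $-\mu_-$. Fix $\mu>\mu_-$ smaller
than all the other contraction rates of $B$. Use adapted norms and a small
neighborhood $U$ of $\sigma_-$. As long as a trajectory stays in $U$, the cone
$|S^2|<|S^1|$ is positively invariant, and in this cone
$\frac{d}{dt}|S^1|\ge-\mu|S^1|$.

Take a point $z$ of the local stable manifold of $\sigma_-$ such that $S(z)$ is
in the cone and the future of $z$ lies in $U$. Consider a $d_j$-pseudotrajectory
that follows $z$ until it is very near $\sigma_-$, and then follows $\Gamma$.
Shadowing gives trajectories $x_j$ and times $T_j\to\infty$ such that
$$
x_j(-T_j)\to z,\qquad x_j(0)\to\Gamma_0,\qquad x_j(0)\in D^s,
$$
and $x_j(t)\in U$ on $[-T_j,-t_1]$ for some fixed $t_1$. Therefore
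\begin{equation}\label{cone}
0<|S(x_j(t))|\le Ce^{\mu|t|}|S(x_j(-t_1))|,\qquad -T_j\le t\le-t_1 .
\end{equation}
Let $n_j$ be a point of $N$ nearest to $x_j(0)$, and let
$\rho_j=|x_j(0)-n_j|$. For $t\le-t_1$ we have $S(\phi(t,n_j))=0$, so $\rho_j>0$.
Along a subsequence, $(x_j(0)-n_j)/\rho_j$ converges to a unit vector
$v_0\in E^s$ orthogonal to $E^u\cap E^s$. Thus $v_0\notin E^u$, and the
corresponding solution has $\chi_-(v)\ge\mu_-$.

Divide \eqref{cone} by $\rho_j$ and pass to the limit. This gives
$|DS(\Gamma_k)v_k|\le Ce^{\mu|k|}$ for $k\le-t_1$. Hence $\chi_-(v)\le\mu$, and so
$\chi_-(v)=\mu_-$.
\end{proof}

The vectors $X_0$, $v_0^-$, $v_0^+$ are linearly independent and lie in the
proper subspace $E^u+E^s$. So $n\ge4$, which settles case (c) of
Theorem~\ref{thmSt}.

\medskip
It remains to treat Theorem~\ref{thmOr} with $0<\nu\le1$. Let
$\theta=(1+\nu)/(1+2\nu)$. In Lemma~\ref{lemLin} take $d=(cm)^{1+2\nu}$ and
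$\ep=\mathcal Ld^\theta$, with $c$ small. Then \eqref{small} holds, and the
factor in \eqref{dual} satisfies
\begin{equation}\label{factor}
L\ep/d\le Cm^{-\nu}.
\end{equation}
This bound is useless on $\Gamma$ itself, where the speed tends to zero. We shall
violate it on a nearby trajectory that keeps away from the rest points. The
difficulty is to make the terms $\xi_kX(p_k)$ small.

Let $\xi\in Z$, and let $v$ be a solution with $\chi_\pm(v)\le\mu_\pm$. For large
$\pm k$ we have $|A_k-e^{H_\pm}|+|H_k-H_\pm|\le C|X_k|^\nu$. So for every
$\eta>0$,
$$
\xi_{k+1}H_\pm v_{k+1}-\xi_kH_\pm v_k=\xi_{k+1}(H_\pm A_k-A_kH_\pm)v_k
=O(|X_k|^\nu e^{\eta|k|}).
$$
The speeds $|X_k|$ decay uniformly exponentially at both ends. Hence the bilinear
forms $c_\pm(\xi,v)=\lim_{k\to\pm\infty}\xi_kH_\pm v_k$ exist, and
\begin{equation}\label{turn}
|\xi_kH_kv_k-c_\pm(\xi,v)|\le C_\eta|X_k|^\nu e^{\eta|k|},\qquad\pm k\ge0 .
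\end{equation}

\begin{lem}\label{lemChoice}
After reversing time if necessary, there are a nonzero $\xi\in Z$ and a solution
$v$ such that $r_-(\xi)$ is maximal on $Z\setminus\{0\}$,
$$
\chi_-(v)=\mu_-,\qquad c_-(\xi,v)=0,
$$
and one of the following holds:
\begin{itemize}
\item[{\rm(A)}] $v_0\in E^s$;
\item[{\rm(B)}] $\chi_+(v)=r_+(\xi)=\mu_+$ and $c_+(\xi,v)=0$.
\end{itemize}
\end{lem}

\begin{proof}
If the maximum of $r_-$ exceeds $\mu_-$, take a maximizing $\xi$ and $v=v^-$. Then
$|\xi_k||v_k|\to0$ as $k\to-\infty$, and we have (A). If the maximum equals $\mu_-$
and $c_-(\xi,v^-)=0$ for some nonzero $\xi\in Z$, we again have (A). The same
reasoning applies with time reversed.

In the remaining case $Z$ is spanned by one element $\xi$, with
$$
r_\pm(\xi)=\mu_\pm,\qquad c_-(\xi,v^-)\ne0,\qquad c_+(\xi,v^+)\ne0 .
$$
There are solutions $z^\pm$ with $\chi_\pm(z^\pm)\le\mu_\pm$ and $\xi z^\pm=1$. Since
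$\ker\xi_0=E^u+E^s$, we can write $z^--z^+=z^u+z^s$, where $z^u$ and $z^s$ are
solutions starting in $E^u$ and $E^s$. The solution $v^0=z^--z^u=z^++z^s$ satisfies
$\xi v^0=1$ and $\chi_\pm(v^0)\le\mu_\pm$ for both signs.

We have $c_+(\xi,v^-)=c_-(\xi,v^+)=0$. So we can add multiples of $v^-$ and $v^+$
to $v^0$ to obtain $v$ with $c_\pm(\xi,v)=0$. Still $\xi v=1$, so $v_0$ lies in
neither $E^u$ nor $E^s$, and $\chi_\pm(v)=\mu_\pm$. This is (B).
\end{proof}

Fix such $\xi$ and $v$. Let $\Lambda>0$ satisfy $|X_k|\ge ce^{-\Lambda|k|}$, and put
$$
\tau=\min_\pm\frac{\mu_\pm}{\Lambda+\mu_\pm}\in(0,1),\qquad\gamma=\nu\tau/2 .
$$
For small $\eta>0$ and $\pm k\ge0$ define
$$
\beta_k=e^{\mu_\pm|k|},\qquad\pi_k=e^{r_\pm(\xi)|k|},\qquad h_k=e^{\eta|k|},
$$
except that in case (A) we put $\beta_k=\pi_k=h_k=1$ for $k\ge0$. Then
$$
\beta_k\le\pi_k,\qquad|v_k|\le C_\eta\beta_kh_k,\qquad|\xi_k|\le C_\eta h_k/\pi_k .
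$$
For small $\rho>0$ let $I$ be the interval of integers on which
$\pi_k\le\rho^{\gamma-\nu}$. Let $a$ be its left end. In case (B) let $b$ be its right
end. In case (A) the interval is unbounded on the right, and we fix $b>0$,
independent of $\rho$, with $\Gamma_b$ in the interior of $W_0$.

We write $P\preceq P'$ if $P\le C_\eta\rho^{-N_0\eta}P'$ for small $\rho$, with $N_0$
independent of $\eta$. For example, $b-a\preceq1$, and $h_k\preceq1$ on $I$.

\begin{lem}\label{lemOrbit}
If $\eta$ and then $\rho$ are small, there is an orbit $p_k=\Gamma_k+w_k$ of $f$,
$k\in I$, such that
\begin{equation}\label{orbit}
|w_k|\preceq\rho\beta_k,\qquad
|w_k-\rho v_k|+|w_k|^{1+\nu}\preceq\rho^{1+\nu}\beta_k^\nu\pi_k .
\end{equation}
Moreover, for $a\le k\le b$,
\begin{equation}\label{lower}
|X(p_k)|\succeq|X_k|+\rho\beta_k\succeq\rho^{1-\tau}.
\end{equation}
\end{lem}

\begin{proof}
Consider the weight $\vartheta_k=\beta_k^\nu\pi_kh_k^2$ and the norm
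$\|u\|=\sup|u_k|/\vartheta_k$. For small $\eta$, the equation for $u_k/\vartheta_k$
obtained from $u_{k+1}=A_ku_k$ has exponential dichotomies on both half-lines. An
adjoint solution with $\sup\vartheta_k|\xi'_k|<\infty$ belongs to $Z$ and decays faster
than $\xi$ as $k\to-\infty$. By maximality, it is zero.

An equation with dichotomies on both half-lines and no nonzero bounded adjoint
solution has a bounded solution for every bounded inhomogeneity (Pliss and Palmer;
see \cite{Palmer} and \cite[Lemma 4]{PPT}). So there is a linear operator
$\mathcal G$, bounded in our norm, such that $u=\mathcal Gg$ solves
$u_{k+1}=A_ku_k+g_k$.

Write $f(\Gamma_k+w)=\Gamma_{k+1}+A_kw+R_k(w)$, where $R_k(0)=0$ and
$\|DR_k(w)\|\le C|w|^\nu$. Replace $R_k$ by $0$ for $k\notin I$. On the ball
$\|u\|\le C'\rho^{1+\nu}$ consider the map
$$
u\mapsto\mathcal G\big(R_k(\rho v_k+u_k)\big)_k .
$$
On $I$ we have
\begin{equation}\label{gain}
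\rho^{1+\nu}\vartheta_k\preceq\rho^{1+\nu}\beta_k^\nu\pi_k\le\rho^\gamma\cdot\rho\beta_k,
\qquad\rho\beta_k\le\rho^\gamma .
\end{equation}
So, for any fixed $C'$ and small $\rho$, the sequence $w_k=\rho v_k+u_k$ satisfies
$|w_k|\le2C_\eta\rho\beta_kh_k$ and is uniformly $o(1)$ on $I$. It follows that
$|R_k(w_k)|\le C''\rho^{1+\nu}\vartheta_k$, with $C''$ independent of $C'$, and that the
map has Lipschitz constant $o(1)$. For large $C'$ it is a contraction of the ball into
itself. Its fixed point gives \eqref{orbit}.

For bounded $|k|$, \eqref{lower} is clear. For large negative $k$, the distance from
$\rho v_k$ to the tangent space of the local unstable manifold of $\sigma_-$ is
$\succeq\rho\beta_k$. This manifold is $C^{1,\nu}$. By \eqref{orbit} and \eqref{gain}, the
distance from $p_k$ to it is also $\succeq\rho\beta_k$. Hence
$$
|X(p_k)|\ge c|p_k-\sigma_-|\succeq\rho\beta_k,\qquad
|X_k|\le|X(p_k)|+C|w_k|\preceq|X(p_k)| .
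$$
Large positive $k$ occur only in case (B) and are treated in the same way. Finally,
$e^{-\Lambda t}+\rho e^{\mu t}\ge\rho^{\Lambda/(\Lambda+\mu)}$ for all $t$ and $\mu>0$.
\end{proof}

We apply \eqref{dual} to the orbit $p_k$, $a\le k\le b$, using the charts to regard
$\xi_k$ as a covector at $p_k$. In case (B) take $E=T_{p_b}M$. In case (A) the future of
$p_b$ stays close to that of $\Gamma_b$, so $p_b\in W_0$, and we take $E=T_{p_b}W$.

We have $|\xi_a|\preceq\rho^{\nu-\gamma}$, and in case (B) also
$|\xi_b|\preceq\rho^{\nu-\gamma}$. In case (A), $\xi_b$ annihilates $T_{\Gamma_b}W$, so
$\|\xi_b|_E\|\le C|w_b|^\nu\preceq\rho^\nu$. Next,
$$
|\xi_k-\xi_{k+1}Df(p_k)|\le C|\xi_{k+1}||w_k|^\nu\preceq\rho^\nu .
$$
For the last sum in \eqref{dual}, we use $\xi_kX_k=0$, Lemma~\ref{lemChoice},
\eqref{turn} and \eqref{orbit}:
\begin{align*}
|\xi_kX(p_k)|&\le\rho|\xi_kH_kv_k|+C|\xi_k|\big(|w_k-\rho v_k|+|w_k|^{1+\nu}\big)\\
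&\preceq\rho|X_k|^\nu+\rho^{1+\nu}\beta_k^\nu\le2\rho\,(|X_k|+\rho\beta_k)^\nu .
\end{align*}
Since $|X_k|+\rho\beta_k\ge\rho$ and $\nu\le1$, \eqref{lower} gives
$|\xi_kX(p_k)|/|X(p_k)|\preceq\rho^\nu$.

The bracket in \eqref{dual} is therefore $\preceq\rho^{\nu-\gamma}$. By \eqref{factor} and
\eqref{lower},
$$
|\xi_0|\preceq\rho^{-\nu(1-\tau)}\rho^{\nu-\gamma}=\rho^{\nu\tau/2}.
$$
Fixing $\eta$ small and letting $\rho\to0$, we get $\xi_0=0$, a contradiction.

\medskip
From now on we may assume condition (a) of Theorem~\ref{thmSt}. The three remaining
steps follow \cite{PPT}, with Lemma~\ref{lemLin} supplying the linear estimate.

\subsection{Separation of the rest points from the rest of the chain recurrent set}

Suppose that chain recurrent points $z\ne\sigma$ accumulate at a rest point $\sigma$. The
trajectory of each such $z$ leaves a fixed neighborhood $U$ of $\sigma$ and lies in the
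chain component of $z$. So for every $d>0$ there is a $d$-pseudotrajectory that equals
$\sigma$ for large $|t|$ and passes outside $U$.

For large $j$, a trajectory that $\ep_j$-shadows it is a nonconstant trajectory
homoclinic to $\sigma$. Along it $W^s(\sigma)$ and $W^u(\sigma)$ share the direction of
$X$, while their dimensions add up to $n$. This contradicts transversality.

\subsection{Hyperbolicity of the chain recurrent set}

Let $\Sigma$ consist of the chain recurrent points that are not rest points. By the
previous subsection, $\Sigma$ is compact, and $|X|$ is bounded below on it. The flow
restricted to $\Sigma$ is chain recurrent \cite{Conley}.

Let $\xi_k$ be a bounded adjoint solution along an orbit in $\Sigma$, with
$\xi_kX(p_k)=0$. For one fixed large $j$, Lemma~\ref{lemLin} gives
$$
\sum_{k=a+1}^b|\xi_k|\le C(|\xi_a|+|\xi_b|)\qquad\text{for all }a<b .
$$
So $\xi_k$ is summable and tends to zero at both ends. The same inequality now gives
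$\xi=0$.

A linear flow over a compact chain recurrent base is hyperbolic if it has no nonzero
bounded orbit \cite{Selgrade,SS2}. Thus the adjoint flow on the annihilator of $X$ over
$\Sigma$ is hyperbolic. So is its dual, the flow induced on $T_\Sigma M/\langle X\rangle$.
Since $\Sigma$ is compact and contains no rest points, this means that $\Sigma$ is a
hyperbolic set \cite[Theorem 3]{SS3}. The whole chain recurrent set is therefore
hyperbolic, which implies Axiom A$'$ \cite{FS}.

\subsection{Strong transversality}

Suppose that the stable and unstable manifolds of two chain recurrent trajectories are
not transverse at a point $p$ with $X(p)\ne0$. Take a nonzero covector at $p$ that
annihilates both tangent spaces. It annihilates $X(p)$. By hyperbolicity, the
corresponding adjoint solution $\xi_k$ along $p_k=\phi(k,p)$ tends to zero at both ends.

The two limit trajectories are not both rest points. Reversing time if necessary, we may
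assume that $p_k$ approaches $\Sigma$ as $k\to-\infty$.

If $p_k$ also approaches $\Sigma$ as $k\to\infty$, the speed is bounded below along the
whole orbit, and $\xi=0$ as in the previous subsection. Otherwise fix $b$ with
$p_b\in W_0$ for the limiting rest point, and take $E=T_{p_b}W$. Then $\xi_b|_E=0$, and the
speed is bounded below for $k\le b$. For one fixed large $j$, \eqref{dual} gives
$|\xi_b|\le C|\xi_a|$ for all $a<b$. Again $\xi=0$.

This proves strong transversality and completes the proofs of Theorems~\ref{thmOr}
and~\ref{thmSt}.

\section{Sharpness of the exponents}\label{secEx}

\subsection{A family of flows}

Let $l=n-2$ and $\lambda\ge1$. On $\widehat\CC\times\RR^l$, where $\widehat\CC$ is the
Riemann sphere, consider the smooth flow
$$
\psi_t(s,w)=(e^{-(1+i)t}s,\;e^{\lambda t}w).
$$
Take two copies of this space, the first with the flow $\psi_t$ and the second with
$\psi_{-t}$. Given a smooth function $G:S^{l-1}\to\CC$, identify the point $\psi_t(s,v)$ of
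the first copy with the point $\psi_{-t}(s-G(v),v)$ of the second, for all $t\in\RR$,
$s\in\widehat\CC$ and $v\in S^{l-1}$.

We obtain a $C^\infty$ flow $\phi$ on a $\widehat\CC$-bundle $M$ over $S^l$. The bundle is
trivial, since $G$ is homotopic to zero. The hypersurface $\Sigma_0=\{|w|=1\}$ has
coordinates $(s,v)$ from the first copy and $(u,v)$ from the second, related by
$u=s-G(v)$.

The origins of the two copies are hyperbolic saddles. The unstable manifold of the first
meets $\Sigma_0$ in $\{s=0\}$, and the stable manifold of the second meets it in
$\{u=0\}$. If $0$ is a critical value of $G$, these manifolds are not transverse, and the
field is not structurally stable.

\begin{lem}\label{lemRed}
Let $y$ be a $d$-pseudotrajectory of $\phi$, with $d$ small. Either $y$ is
$Cd$-shadowed without change of time, or, after a shift of time, there are
$q^\pm\in\Sigma_0$ with
$$
\dist(q^-,q^+)\le Cd,\qquad\dist(y(t),\phi(t,q^\pm))\le Cd\quad(\pm t\ge0).
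$$
\end{lem}

\begin{proof}
The map $\psi_1$ extends to $\widehat\CC\times S^l$ as a product of two north--south
diffeomorphisms, each of which has the Lipschitz shadowing property \cite{PilBook}. So
$d$-pseudotrajectories of $\psi$ are $Cd$-shadowed without change of time.

If $y$ avoids $\{1/2\le|w|\le2\}$, it stays in the part $|w|<1/2$ of one copy. Its
shadowing trajectory for $\psi_{\pm t}$ is then a trajectory of $\phi$.

Otherwise we may assume that $y(0)$ is within $Cd$ of $\Sigma_0$. The past of $y$ stays in
the part $|w|\le2$ of the first copy. Continue it by a semitrajectory of $\psi$, shadow it,
and slide the initial point of the shadowing trajectory to $\Sigma_0$. This takes time
$O(d)$ and gives $q^-$. The point $q^+$ is obtained in the same way in the second copy.
\end{proof}

We must therefore find $q\in\Sigma_0$ whose past shadows that of $q^-$ and whose future
shadows that of $q^+$. Put $\gamma=\lambda/(1+\lambda)\in[1/2,1)$. The following lemma
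compares the past of $q=(\tilde s,\tilde v)$ with that of $(s,v)$. It holds equally for
futures, with $u$ in place of $s$.

\begin{lem}\label{lemPast}
The two negative semitrajectories stay within distance $C(|\tilde v-v|+\Delta)$ of each
other, where
\begin{itemize}
\item[{\rm(i)}] $\Delta=0$ if $\tilde s=s$;
\item[{\rm(ii)}] $\Delta=\dist(\tilde s,s)/\min(1,|s|)$ if $s\ne0$;
\item[{\rm(iii)}] $\Delta=|\tau||s|^\gamma$ if $0<|s|<1$, $\tilde s=e^{-(1+i)\tau}s$ and
$|\tau|\le\pi$.
\end{itemize}
A change of time is needed only in {\rm(iii)}, and it is the identity near $t=0$.
\end{lem}

\begin{proof}
Statement (i) is clear. For (ii), multiplication by $a\in\CC$ with $|a|\ge1$ multiplies the
chordal distance between $s$ and $\tilde s$ by at most
$$
|a|\sqrt{(1+|s|^2)/(1+|as|^2)}\le\sqrt2/\min(1,|s|).
$$

For (iii), let $t_*=\log|s|/(1+\lambda)<0$, so that
$e^{-t_*}|s|=e^{\lambda t_*}=|s|^\gamma$. Put $\al(t)=t$ for $t\ge t_*$ and $\al(t)=t-\tau$
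for $t\le t_*-2\pi$, and interpolate linearly. Compare $\psi_t(s,v)$ with
$\psi_{\al(t)}(\tilde s,\tilde v)$ for $t\le0$. The first components agree for
$t\le t_*-2\pi$ and differ by $O(|\tau||s|^\gamma)$ afterwards. The change of time affects
the second components only for $t\le t_*$, where its effect is also $O(|\tau||s|^\gamma)$.
\end{proof}

Write $q^-=(s,v)$ in the coordinates of the first copy and $q^+=(u,v^+)$ in those of the
second. Fix a small $\rho_0>0$. If $|s|\ge\rho_0$, take $q=q^+$. If $|u|\ge\rho_0$, take
$q=q^-$. By (ii), the error is $O(d)$ in both cases. So we may assume that
\begin{equation}\label{match}
|s|,|u|<\rho_0,\qquad|v-v^+|\le Cd,\qquad|s-u-G(v)|\le Cd .
\end{equation}

\subsection{Oriented shadowing with exponents close to $2/3$}

Let $l\ge2$ and $G(v)=v_1$. As $G$ is real and has zeros, $0$ is a critical value of
$G:S^{l-1}\to\CC$. We show that the field belongs to $\OrSh(\theta)$ with
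$$
\theta=\frac{2\gamma}{1+2\gamma}=\frac{2\lambda}{1+3\lambda}.
$$
Letting $\lambda\to\infty$ then proves Theorem~\ref{thmEx}(a).

By \eqref{match}, $|\im s-\im u|\le Cd$. By the symmetry between the two copies, we may assume
that $|\im u|\le|\im s|$. If $|s|\ge d^{1/(1+2\gamma)}$, take $q=q^+$. By (ii), the error is
$O(d/|s|)=O(d^\theta)$.

Now let $0<|s|<d^{1/(1+2\gamma)}$. We claim that there is $\tau$ such that
$\tilde s=e^{-(1+i)\tau}s$ satisfies
$$
\im\tilde s=\im u,\qquad|\tau|\le\min\big(\pi,\,C\sqrt{d/|s|}\big).
$$
Put $h(\tau)=\im(e^{-(1+i)\tau}s)/|s|$. Changing signs if necessary, assume that $h(0)\ge0$.
We need $h$ to take a prescribed value in $[-h(0),h(0)]$ that is within $Cd/|s|$ of $h(0)$.

Since $h(-\pi)=-e^\pi h(0)$, this value is taken on $[-\pi,0]$. That proves the claim unless
$d/|s|$ is small. For small $d/|s|$, note that $h''=-2h'-2h$ and that $(h(0),h'(0))$ is
bounded away from zero. So either $|h'(0)|\ge c$ or $h''(0)\le-c$. In both cases
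$h(\tau)\le h(0)-c'\tau^2$ for small $\tau$ with $h'(0)\tau\le0$. The claim follows from the
intermediate value theorem.

If $s=0$, then $\im u=0$, and we put $\tilde s=0$ and $\tau=0$.

The number $\tilde s-u$ is real, small, and within $C(d+|\tau||s|)$ of $v_1$. So there is
$\tilde v\in S^{l-1}$ with $\tilde v_1=\tilde s-u$ and $|\tilde v-v|\le C(d+|\tau||s|)$. The
point $q=(\tilde s,\tilde v)$ has coordinates $(u,\tilde v)$ in the second copy. Apply (iii)
to its past, or (i) if $s=0$, and apply (i) to its future. The error is at most
$$
C(d+|\tau||s|^\gamma)\le C\big(d+\sqrt d\,|s|^{\gamma-1/2}\big)\le Cd^\theta .
$$

\subsection{Standard shadowing with exponent $1/2$}

Let $l\ge3$ and $G(v)=(v_1+iv_2)^2$. Again $0$ is a critical value. By \eqref{match}, one of
the square roots of $s-u$ is within $C\sqrt d$ of $v_1+iv_2$. The map $v\mapsto v_1+iv_2$ is a
submersion near its zero set. Hence there is $\tilde v$ with $G(\tilde v)=s-u$ and
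$|\tilde v-v|\le C\sqrt d$.

The point $q=(s,\tilde v)$ has coordinates $(u,\tilde v)$ in the second copy. By (i), its
trajectory shadows $y$ with error $O(\sqrt d)$ and without change of time. This proves
Theorem~\ref{thmEx}(b).

\begin{rem}
Since no change of time was used, the time-one map of this flow is a $C^\infty$
diffeomorphism that has H\"older shadowing with exponent $1/2$ and is not structurally
stable. So the condition $\theta>1/2$ in \cite{TikhHol} cannot be weakened to
$\theta\ge1/2$, even for smooth diffeomorphisms.
\end{rem}

\subsection{Fields of finite smoothness}

We adapt the circle example of \cite{TikhHol}. Take a $C^{1,\omega}$ field on the circle with
two rest points. One is a hyperbolic sink. Near the other,
$$
X(x)=\int_0^x\omega(|r|)\,dr .
$$
This rest point is not hyperbolic, so $X$ is not structurally stable.

By concavity, $X(x+h)-X(x)\ge h\omega(h)/4$ for small $x$ and small $h>0$. So on a small
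interval $U$ about $0$, the map $f^{-1}$ reduces a distance $h$ to at most $h-ch\omega(h)$.
Compare the values $y(k)$ of a $d$-pseudotrajectory with a true orbit, while both are in $U$.
Their distances satisfy
$$
h_{k-1}\le h_k-ch_k\omega(h_k)+Cd .
$$
Let $d=c'\ep\omega(\ep)$ with $c'$ small. Going backwards, the bound $h_k\le\ep$ persists, and
$h_k$ decreases by a definite amount as long as $h_k\ge\ep/2$.

If all $y(k)$ lie in $U$, they are therefore within $\ep$ of $0$. If none does, they are within
$Cd$ of the sink. Otherwise there is $k_0$ such that $y(k)\in U$ exactly for $k\le k_0$. The
trajectory through $y(k_0)$ then shadows the past with error $O(\ep)$ and the future with
error $O(d)$. No change of time is used, and rescaling $\ep$ proves Theorem~\ref{thmEx}(c).

\end{document}
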